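\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbf C}
\def\Q{\mathbf Q}
\def\R{\mathbf R}
\def\Z{\mathbf Z}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cA{\mathcal A}
\def\uX{\underline X}

\title{Poincar\'e series and braid monodromy of hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend to every dimension the theorem of Campillo, Delgado and
Gusein-Zade which identifies the Poincar\'e series of a plane curve
singularity with its Alexander polynomial. Given a reduced hypersurface
germ $S$, finite over a normal germ $B$, and a quasi-monomial valuation
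of $B$, we define a zeta function from the braid monodromy of $S$. We
prove that the multi-variable Poincar\'e series of $S$ is the product of
this zeta function and the Poincar\'e series of $B$ if and only if no
irreducible component of $S$ splits along the valuation. The condition
holds for quasi-ordinary hypersurfaces with any number of components.
In that case the Poincar\'e series is an Euler product over the compact
orbits of $d$ commuting monodromies, and it specializes to the classical
zeta function. This answers questions of McEwan and N\'emethi and of
Gonz\'alez P\'erez and Hernando.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Poincar\'e series and monodromy}

Gusein-Zade, Delgado and Campillo observed in \cite{GDC} that the
generating series of the semigroup of a plane branch equals the zeta
function of its monodromy. For a curve with several branches they proved
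that the multi-variable Poincar\'e series is the Alexander polynomial of
the link (see \cite{CDG} and \cite{CDG2}). Other proofs, of the first
statement or of both, are given by Stevens \cite{St} and by Almir\'on
and Moyano-Fern\'andez \cite{AMF}. Gorsky and N\'emethi lifted the
equality to Floer homology \cite{GN}. Similar formulas hold for the
divisorial filtrations of rational surface singularities \cite{CDG3} and
of splice quotients \cite{N}. In all these results the topological side
is an invariant of a three-manifold, or of a link in it.

\subsection{Quasi-ordinary singularities}

An irreducible quasi-ordinary hypersurface $f=0$ of dimension $d$ has a
semigroup, which is a complete invariant of its embedded topological
type (see \cite{Li}, \cite{Gau} and \cite{GP}). For $d\geq2$ the
classical zeta function of $f$ cannot be the generating series of this
semigroup, because it is the zeta function of a plane section
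(\cite{MN1}, \cite{GMN}). McEwan and N\'emethi therefore asked what
should replace the result of \cite{GDC} in higher dimension
\cite[Question H]{MN}.

Gonz\'alez P\'erez and Hernando proved in \cite{GH} that the Poincar\'e
series of the essential valuations of such a germ is equivalent to its
normalized characteristic exponents. They found the classical zeta
function among the factors of a specialization of this series. They
asked in \cite[\S7.1]{GH} for a zeta function, suited to non-isolated
singularities, which retains all the information in the Poincar\'e
series.

\subsection{Structure of the paper and results}

We study these questions for arbitrary hypersurfaces. Let $(B,0)$ be a
normal germ, for instance $(\C^d,0)$, and let $S\subset B\times\C$ be
defined by a reduced Weierstrass polynomial. Let $\nu$ be a
quasi-monomial valuation of $B$ centered at $0$, for instance any
divisorial one. It is attached to a stratum of a normal crossing divisor
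over $B$, and the stratum is surrounded by a torus bundle $N$. Over $N$
the hypersurface $S$ is a covering, which we regard as a closed braid of
higher dimension. In Section \ref{braid} we define the zeta function
$\zeta$ of this braid in topological terms.

The connected components $S_1,\dots,S_r$ of the covering, of degrees
$n_1,\dots,n_r$, define valuations on the ring of $S$, hence a
Poincar\'e series $P_S$. We say that an irreducible component of $S$
{\em splits along} $\nu$ if it contains more than one $S_i$. We denote
by $P_B$ the Poincar\'e series of $\nu$. Our main result is the
following (see Theorem \ref{main}).

\medskip
\noindent{\bf Theorem.} {\it The equality
\[
P_S(X_1,\dots,X_r)=P_B(X_1^{n_1}\cdots X_r^{n_r})\,\zeta(X_1,\dots,X_r)
\]
holds if and only if no irreducible component of $S$ splits along $\nu$.}
\medskip

There is no condition on the dimension, on the singular locus or on the
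discriminant. The series $P_B$ and $P_S$ are analytic invariants, and we
do not assume that they are rational. For $B=(\C,0)$ the formula is the
theorem of \cite{GDC} and \cite{CDG}.

A quasi-ordinary hypersurface does not split along the monomial
valuations of $\C^d$. In Section \ref{qo} we deduce that its Poincar\'e
series is a product
\[
\prod_O\,(1-\uX^{\,\mathrm{lk}(O)})^{-d\chi}
\]
of A'Campo type, in which $d$-dimensional tori take the place of the
periodic orbits of the monodromy. This product is a topological
invariant of the non-isolated singularity $x_1\cdots x_df=0$. In the
irreducible case it is the generating series of the semigroup. Both the
series of \cite{GH} and the classical zeta function are specializations
of it. Like the semigroup, $\zeta$ is defined by means of a projection.
For its invariance under homeomorphisms which ignore the coordinate
hyperplanes we rely on the theorem of Gau and Lipman, and we claim it
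only in the irreducible normalized case.

The proof has two parts. Approximate roots reduce $P_S/P_B$ to a count
of monic polynomials over a valued field (Section \ref{approx}). This
count is then shown to be a product over the pieces of the braid
(Section \ref{monic}). The first part extends the theory of Abhyankar
and Moh \cite{AM}. Approximate roots are used to compute semigroups of
one branch in several variables in \cite{GP} and \cite{AA}. In the
second part, the use of Euler characteristics of sets of functions, and
their cancellation by $\C^*$-actions, come from \cite{CDG2}. The last
section contains two examples.

\section{Valuations, roots and Poincar\'e series}\label{setting}

Let $\cO$ be the analytic algebra of $(B,0)$. Let $f\in\cO[y]$ be a
reduced Weierstrass polynomial of degree $n$, so that
$\cO_S=\cO[y]/(f)$. We suppose $n\geq2$. For $n=1$ the results are
trivial, with $\zeta=1$.

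Fix a modification $Z\to B$, with $Z$ smooth, and a simple normal
crossing divisor on $Z$ which contains the preimage of the discriminant
of $f$. Let $E$ be a connected component of the intersection of $e\geq1$
components of this divisor, and suppose that $E$ is mapped to $0$. Let
$E^\circ$ be the complement in $E$ of the other components. At a point
of $E^\circ$ take coordinates $(z,u)$ in which the divisor is
$z_1\cdots z_e=0$.

We order $\Q^e$ by $\langle w,\cdot\rangle$, where $w\in\R^e_{>0}$ has
rationally independent entries. For $g=\sum g_a(u)z^a$ we put
$\nu(g)=\min\{a\mid g_a\neq0\}$. This is the {\em quasi-monomial
valuation} attached to $(E,w)$. It is positive on the maximal ideal of
$\cO$. For $e=1$ we obtain all the divisorial valuations centered at $0$.

Let $N\to E^\circ$ be the principal $(S^1)^e$-bundle of unit normal
vectors to the $e$ components. We embed it in a small punctured tubular
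neighborhood of $E^\circ$. Over $N$ the roots of $f$ form a covering
with components $S_1,\dots,S_r$.

By the Jung-Abhyankar theorem \cite{Ab}, at each point of $E^\circ$ the
roots of $f$ belong to $\C\{z^{1/n!},u\}$, and their differences are
monomials in $z$ times units. Thus $\nu$ extends to the field $L$
generated by $\cO$ and the set $\cR$ of roots. Analytic continuation
along loops of $N$ defines a finite group $\Gamma$ of automorphisms of
$L$. It preserves $\nu$, since leading exponents do not change under
continuation. The orbits $\cR_i$ of $\Gamma$ in $\cR$ correspond to the
$S_i$. For $g\in\cO[y]$ we put
\[
n_i=|\cR_i|,\qquad f_i=\prod_{\xi\in\cR_i}(y-\xi),\qquad
\nu_i(g)=\sum_{\xi\in\cR_i}\nu(g(\xi))\in\Z^e\cup\{\infty\}.
\]
As $\cO$ is normal, no component of $S$ splits along $\nu$ if and only
if all the $f_i$ belong to $\cO[y]$.

Consider a finite nonempty family $(v_j)$ of valuations of $\cO[y]$,
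with the value $\infty$ allowed, which are positive on $y$ and on the
maximal ideal of $\cO$. For a vector $a$ of finite values and a set $I$
of indices let
\[
J(a,I)=\{g\mid v_j(g)\geq a_j\mbox{ for all }j,\ v_j(g)>a_j\mbox{ for }j\in I\}.
\]
These ideals have finite codimension. The projectivization of
$\{g\mid v_j(g)=a_j\ \forall j\}$ is a cylinder in the sense of
\cite{CDG2}. By inclusion and exclusion its Euler characteristic is
\begin{equation}\label{coef}
c(a)=-\sum_I(-1)^{|I|}\operatorname{codim}J(a,I).
\end{equation}

\begin{definition}
The Poincar\'e series of $S$ along $\nu$ is $P_S=\sum_ac(a)\uX^a$, for
the family $(\nu_1,\dots,\nu_r)$. Here $\uX=(X_1,\dots,X_r)$ and each
$X_i$ is an $e$-tuple of variables. The Poincar\'e series of $B$ is
$P_B=\sum_\gamma b_\gamma X^\gamma$, where
$b_\gamma=\dim\{\nu\geq\gamma\}/\{\nu>\gamma\}$ is computed in $\cO$.
\end{definition}

The ideals which define $P_S$ contain $f$. Hence $P_S$ is the integral
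of $\uX^{\underline\nu}$ over the projectivization of $\cO_S$ with
respect to the Euler characteristic, as in \cite{CDG2} and \cite{GH}.

A {\em cluster} is a set $\{\xi'\in\cR\mid\nu(\xi'-\xi)\geq\lambda\}$,
with $\xi\in\cR$. The clusters form a tree under inclusion, on which
$\Gamma$ acts. Those with more than one element are called {\em nodes}.
The maximal clusters strictly contained in a node $p$ are its
{\em children}. We denote by $c_p$ the barycenter of a cluster $p$, by
$\lambda_p$ the minimum of $\nu(\xi-\xi')$ on $p$ (infinite if $p$ is
not a node), by $\Gamma_p$ its stabilizer and by $\delta_p$ the number
of its conjugates. For a polynomial $g=\sum T_{p,j}(g)(y-c_p)^j$ we put
\[
\nu_p(g)=\min_j\,\bigl(\nu(T_{p,j}(g))+j\lambda_p\bigr),
\]
with $0\cdot\infty=0$. This is a valuation, and it does not change if
$c_p$ is replaced by the barycenter of a cluster contained in $p$. For a
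node $p$ we write $Y_p=\prod_iX_i^{\nu_p(f_i)}$.

\section{The zeta function of a braid}\label{braid}

In this section $N$ is any connected principal $(S^1)^e$-bundle. A
{\em braid} over $N$ is a subset of $N\times\C$ which is a covering of
$N$ of finite degree $n\geq2$. Its complement $U$ is a bundle over $N$
whose fiber $F$ is a punctured plane. Each component of the braid is the
zero set of a function $f_i$ which is a monic polynomial with simple
roots on every fiber, and so it gives a map $f_i\colon U\to\C^*$.

The loops in the torus orbits define a homomorphism from $\Z^e$ to the
center of $\pi_1(N)$. We say that the braid is a {\em graph braid} if
the monodromy along each $v$ in a subgroup $\Lambda\subset\Z^e$ of
finite index is a product of Dehn twists $\prod_jT_{C_j}^{\tau_j(v)}$.
Here the $\tau_j$ are nonzero linear forms, and the $C_j\subset F$ are
disjoint circles which are essential, non-peripheral and pairwise
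non-isotopic.

A product of nonzero powers of such twists determines its circles up to
isotopy \cite[\S3.3]{FM}. Taking a general $v$ we see that the system
$\{C_j\}$ is unique. It is preserved by $\pi_1(N)$, because $v$ is
central. We call {\em pieces} the components of $F\setminus\bigcup C_j$.
Each piece $P$ is a disc with at least two {\em holes}, counting the
punctures as holes. The group $\pi_1(N)$ permutes the pieces, and it
permutes their holes. We denote by $\delta(\cdot)$ the length of an
orbit.

Fix a piece $P$. Over the torus orbit of the base point, a loop
$v\in\Lambda$ has a lift to $U$ which commutes with $\pi_1(P)$. It is
unique, since $\pi_1(P)$ has trivial centralizer in the free group
$\pi_1(F)$. The winding number of $f_i$ along this lift is
$\langle v,\ell_i(P)\rangle$ for some $\ell_i(P)\in\Q^e$. The monomial
$Y_P=\prod X_i^{\ell_i(P)}$ depends only on the orbit of $P$.

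\begin{definition}
The zeta function of a graph braid is
\[
\zeta=\prod_{[P]}\ \frac{\prod_{[H]}\,(1-Y_P^{\delta(H)})}{1-Y_P^{\delta(P)}},
\]
where $P$ runs through the orbits of pieces and $H$ through the holes of
$P$ modulo the stabilizer of $P$.
\end{definition}

By construction $\zeta$ is an isotopy invariant of the braid. The factor
of $P$ is the equivariant form of the count ``one disc minus its
holes'' which gives $\chi(P)$. Its dynamical meaning is explained in
Section \ref{qo}.

\begin{proposition}\label{pieces}
The braid of $S$ along $\nu$ is a graph braid, and
\begin{equation}\label{zeta}
\zeta=\prod_{[p]}\ \frac{\prod_{[q]}\,(1-Y_p^{\delta_q})}{1-Y_p^{\delta_p}},
\end{equation}
where $p$ runs through the nodes modulo $\Gamma$ and $q$ through the
children of $p$ modulo $\Gamma_p$.
\end{proposition}
\textbf{Proof:} We work over a small torus around a point of $E^\circ$.
Since differences of roots are monomials times units, the exponents
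$\nu(\xi-\xi')$ with $\xi$ fixed are totally ordered coordinate-wise.
For a node $p$ consider the coordinate $y_p=(y-c_p)/z^{\lambda_p}$. When
$z\to0$, it tends to infinity at the roots outside $p$. At the roots in
$p$ it has finite limits, and two limits agree exactly when the roots
are in the same child. Let $P_p$ be a large disc in the coordinate
$y_p$, with small discs around these limits removed. If the torus is
small the $P_p$ are disjoint, and their complement in $F$ is a union of
annuli.

The rotation of $z$ along $v\in n!\,\Z^e$ lifts to $P_p$ by keeping
$y_p$ constant. The resulting monodromy is the identity on each $P_p$.
On the annulus between a node $p$ and a child node $q$ it twists
$\langle v,\lambda_q-\lambda_p\rangle$ times. So we have a graph braid.
Its pieces correspond equivariantly to the nodes, and their holes to the
children. Finally, on $P_p$ the function $f_i/z^{\nu_p(f_i)}$ tends to a
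nowhere vanishing function of $y_p$. Hence $\ell_i(P_p)=\nu_p(f_i)$.
$\Box$

\section{Approximate roots}\label{approx}

Let $K$ be the completion of the fixed field $L^\Gamma$, and extend
$\nu$ to an algebraic closure $\bar K\supset L$. Since $\Gamma$
preserves $\nu$, the Galois group of $\bar K/K$ acts on $\cR$ as
$\Gamma$ does. To a cluster $q$ with parent $p$ we attach the discs
\[
D_q=\{\alpha\in\bar K\mid\nu(\alpha-c_q)\geq\lambda_q\}\ \subset\
D_q^+=\{\alpha\in\bar K\mid\nu(\alpha-c_q)>\lambda_p\}.
\]
The disc $D_\cR$ is defined in the same way, and $D_\cR^+=\bar K$. The
set $D_q^+\setminus D_q$ is the {\em annulus} of $q$. From
$\nu_q(y-\alpha)=\min(\lambda_q,\nu(\alpha-c_q))$ we get the following.

\begin{remark}\label{move}
Suppose that $g'$ is obtained from a monic polynomial $g$ by moving some
roots inside $D_p^+$. If $q\not\subset p$ then
$\nu_q(g'-g)>\nu_q(g)$, or both values are infinite. If $q\subset p$ and
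the roots are moved into $D_p$ from outside the discs $D^+$ of the
children of $p$, then $\nu_q(g')\geq\nu_q(g)$.
\end{remark}

In the rest of this section we suppose that all the $f_i$ belong to
$\cO[y]$.

\begin{lemma}\label{root}
For each cluster $p$ there is a monic $\phi_p\in\cO[y]$ of degree
$\delta_p$ which has one root in each conjugate of $D_p$.
\end{lemma}
\textbf{Proof:} Choose $i$ such that $\cR_i$ meets $p$. Each of the
$\delta=\delta_p$ conjugates of $p$ contains $s=n_i/\delta$ roots of
$f_i$. Let $\phi_p$ be the $s$-th approximate root of $f_i$, that is,
the unique monic polynomial with $\deg(f_i-\phi_p^s)<n_i-\delta$. Its
coefficients are polynomials over $\Q$ in those of $f_i$, so
$\phi_p\in\cO[y]$. If $p$ is not a node then $\phi_p=f_i$ and we are
done.

Let $p$ be a node. Let $\psi\in K[y]$ be monic of degree $\delta$, with
a root $\alpha_q\in D_q$ for each $q\in\Gamma p$. An example is
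$\prod_q(y-c_q)$. Put $\|g\|=\min_{q\in\Gamma p}\nu_q(g)$ and
$\theta=\sum_{q'\neq q}\nu(c_q-c_{q'})$. By symmetry $\theta$ does not
depend on $q$. We have
\[
\nu_q(\psi)=\lambda_p+\theta,\qquad\nu_q(f_i)=s(\lambda_p+\theta),\qquad
\nu(\psi'(\alpha_q))=\theta .
\]
The Lagrange polynomials $\psi/((y-\alpha_q)\psi'(\alpha_q))$ satisfy
$\|\cdot\|\geq0$. It follows that in the division of $g$ by $\psi$ the
remainder has $\|\cdot\|\geq\|g\|$, and the quotient has
$\|\cdot\|\geq\|g\|-\lambda_p-\theta$. Therefore, in the expansion
$f_i=\psi^s+h_1\psi^{s-1}+\dots+h_s$ with $\deg h_j<\delta$, we have
$\|h_1\|\geq\lambda_p+\theta$.

Consider the Tschirnhausen transform $\tilde\psi=\psi+h_1/s$. Then
\[
\frac{\tilde\psi}{\psi}=1+\sum_q\frac{\beta_q}{y-\alpha_q},\qquad
\beta_q=\frac{h_1(\alpha_q)}{s\,\psi'(\alpha_q)},\qquad\nu(\beta_q)\geq\lambda_p .
\]
Thus $\tilde\psi$ has no root outside the discs $D_q$. As
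$\tilde\psi\in K[y]$, it has one root in each of them. If $h_1\neq0$
then $\deg(f_i-\tilde\psi^s)<\deg(f_i-\psi^s)$. After finitely many
transforms we get $h_1=0$, which means that $\psi=\phi_p$. $\Box$

\begin{proposition}\label{dominate}
For every monic $g\in K[y]$ there is a monic $g'\in\cO[y]$ of the same
degree such that $\nu_q(g')\geq\nu_q(g)$ for all clusters $q$.
\end{proposition}
\textbf{Proof:} Assign to each root $\alpha$ of $g$ the smallest cluster
$p$ with $\alpha\in D_p^+$. The number $m_p$ of roots assigned to $p$ is
constant on the orbits of $\Gamma$. Take $g'=\prod_{[p]}\phi_p^{m_p}$,
with one factor for each orbit, and apply Remark \ref{move} to one root
at a time. $\Box$

\section{The Euler characteristic of sets of monic polynomials}\label{monic}

Let $V$ be a complex affine space, of any dimension. The characteristic
functions of its nonempty affine subspaces are linearly independent,
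because no such subspace is a finite union of smaller ones. So there is
a unique additive function $\chi$, on the Boolean algebra generated by
these subspaces, which has the value $1$ on each of them. We use two
properties of a set $W$ in this algebra.

(i) If $\rho$ is an affine map and all the nonempty fibers of $\rho|_W$
have the same characteristic $c$, then $\chi(W)=c\,\chi(\rho(W))$.
Indeed, integration along the fibers of $\rho$ sends the characteristic
function of an affine subspace to that of its image.

(ii) If $V$ is a vector space, $W$ is stable under $\C^*$ and
$0\notin W$, then $\chi(W)=0$. Indeed, $\C^*$ permutes, hence fixes, the
subspaces which appear in the expansion of the characteristic function
of $W$. They are thus linear, and $\chi(W)$ is the value of this
function at $0$.

Let $k\geq0$ and let $a=(a_p)$ be a $\Gamma$-invariant function from the
clusters to $\Q^e$. We put
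\[
M_k(a)=\{g\in K[y]\mbox{ monic of degree }k\mid\nu_p(g)=a_p\mbox{ for all }p\}.
\]
Let $\cA_k(a)$ be the affine space, possibly empty, defined in the same
way by $\nu_p(g)\geq a_p$. Recall the rule of the Newton polygon, for a
child $q$ of $p$. The number of roots of $g$ in $D_q^+$ is the least $j$
which minimizes $\nu(T_{q,j}(g))+j\lambda_p$. If $\nu_q(g)$ is finite,
the number of roots in $D_q$ is the greatest $j$ which minimizes
$\nu(T_{q,j}(g))+j\lambda_q$; this holds also for $q=\cR$.

\begin{lemma}\label{annuli}
The set of polynomials of $M_k(a)$ which have a root in some annulus has
characteristic zero.
\end{lemma}
\textbf{Proof:} Consider the affine map
\[
\rho\colon\cA_k(a)\longrightarrow\bigoplus_p\{\nu_p\geq a_p\}/\{\nu_p>a_p\},
\]
where the quotients are taken in $K[y]$. Let $W\subset M_k(a)$ be
defined by prescribing the number of roots in all the discs $D_p$ and
$D_p^+$. By the rule above, $W$ is defined by linear equations and
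inequations on the separate components of $\rho(g)$. In particular
$\chi(W)=\chi(\rho(W))$.

Suppose that the elements of $W$ have roots in the annulus of $q$. Call
{\em inner} the clusters contained in a conjugate of $q$. For $g\in W$
let $g'$ be obtained by moving to $c_{q'}$ all the roots in the annulus
of $q'$, for each $q'\in\Gamma q$. Then $g'\in K[y]$. The inner
components of $\rho(g')$ vanish, and by Remark \ref{move} the others are
those of $\rho(g)$. Hence $\rho(tg+(1-t)g')$ is $\rho(g)$ with its inner
components multiplied by $t$. So $\rho(W)$ is stable under this action
of $\C^*$. Its inner components are nonzero. We conclude by applying
(ii) and (i) to the projection onto the other components. $\Box$

If $g\in M_k(a)$ has no root in the annuli, each of its roots lies in
one of the sets $D_p^\circ=D_p\setminus\bigcup_qD_q^+$, where $p$ is a
node and $q$ runs through its children. Given a $\Gamma$-invariant
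function $m=(m_p)$ from the nodes to $\Z_{\geq0}$, let $M(m)$ be the set
of monic $g\in K[y]$ which have $m_p$ roots in each $D_p^\circ$ and no
other roots. The function $m$ determines the pair $(k,a)$ such that
$M(m)\subset M_k(a)$.

\begin{lemma}\label{count}
We have $\chi(M(m))=\prod_{[p]}\epsilon_p(m_p)$, where
\[
\sum_{j\geq0}\epsilon_p(j)\,t^{j\delta_p}=
\frac{\prod_{[q]}(1-t^{\delta_q})}{1-t^{\delta_p}}
\]
and the indices are as in (\ref{zeta}).
\end{lemma}
\textbf{Proof:} We use the following descent. A nonempty affine subspace
of $\bar K[y]$ which is stable under the Galois group meets $K[y]$,
since it contains the barycenter of an orbit. Choose $m_p$ points in
each $D_p^\circ$, and call them the {\em model roots}. The monic
polynomial with these roots has degree $k$ and values $a$. By descent
$\cA=\cA_k(a)$ is not empty.

Put $N_q=\sum_{p\subset q}m_p$. Then $k=N_\cR$, $a_\cR=k\lambda_\cR$ and
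$a_q=a_p+N_q(\lambda_q-\lambda_p)$ for a child $q$ of $p$. Let
$g\in\cA$. All its roots are in $D_\cR$. The inequalities at $p$ and at
$q$ give
\[
\nu(T_{q,j}(g))+j\lambda_p>a_p\ \mbox{ if }j<N_q,\qquad
\nu(T_{q,j}(g))+j\lambda_q>a_q\ \mbox{ if }j>N_q,
\]
and $\nu(T_{q,N_q}(g))\geq a_p-N_q\lambda_p$. Say that $g$ is
{\em tight} at $q$ if the last inequality is an equality. By the rule of
the Newton polygon this means that $\nu_p(g)=a_p$, that $\nu_q(g)=a_q$,
and that $D_q$ and $D_q^+$ both contain exactly $N_q$ roots. Thus $M(m)$
is the set of elements of $\cA$ which are tight at every $q\neq\cR$.

Order the orbits of nodes by decreasing number of elements of the node.
Let $W_j\subset\cA$ be defined by tightness at the children of the nodes
in the first $j$ orbits. Then $W_0=\cA$ and the last $W_j$ is $M(m)$. It
is enough to prove that $\chi(W_j)=\epsilon_p(m_p)\chi(W_{j-1})$, for
$p$ in the $j$-th orbit.

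Say that $g,g'\in\cA$ are congruent if $\nu_{p'}(g-g')>a_{p'}$ for all
$p'$ in the first $j-1$ orbits. The congruence classes are the fibers of
an affine map, and $W_{j-1}$ is a union of classes. Let $\Phi$ be one of
these classes. For a $\Gamma_p$-stable set $I$ of children of $p$, let
$\Phi_I\subset\Phi$ be the affine subspace of polynomials which are
tight at no element of $\Gamma I$. We claim that
\[
\Phi_I\neq\emptyset\iff|I|\leq m_p .
\]
A polynomial $g\in\Phi$ has $\nu_p(g)=a_p$, and it has $N_p$ roots in
$D_p$. It has at least $N_q$ roots in $D_q^+$, and more if it is not
tight at $q$. Since $N_p=m_p+\sum_qN_q$, the condition is necessary.

Conversely suppose $|I|\leq m_p$ and take $g\in\Phi$. Replace its roots
in $D_p$ by the model roots in $D_p$. Then, for each $q\in I$, move one
root from $D_p^\circ$ to $c_q$. Do the same in every conjugate of $D_p$,
and call the result $g'\in\bar K[y]$. If $p'$ is not contained in a
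conjugate of $p$, then $\nu_{p'}(g'-g)>a_{p'}$ by Remark \ref{move}. If
$p'\subset p$, the roots outside $D_p$ contribute $a_p-N_p\lambda_p$ to
$\nu_{p'}(g')$, as in the model, and the others contribute at least as
much as in the model. So $\nu_{p'}(g')\geq a_{p'}$, and likewise in the
conjugates. For $q\in\Gamma I$ there are more than $N_q$ roots in
$D_q^+$, so $g'$ is not tight at $q$. Hence $g'$ satisfies the
conditions which define $\Phi_I$, and the claim follows by descent.

By inclusion and exclusion
\[
\chi(\Phi\cap W_j)=\sum_{|I|\leq m_p}(-1)^{|I/\Gamma_p|}=\epsilon_p(m_p),
\]
because the $\Gamma_p$-orbit of $q$ has $\delta_q/\delta_p$ elements.
Property (i) ends the proof. $\Box$

\section{The Poincar\'e series and the zeta function}\label{proof}

For a nonempty set $H\subset\{1,\dots,r\}$ let $P_H$ be the Poincar\'e
series of the family $\nu_H=(\nu_j)_{j\in H}$. Let $F_i$ be the
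irreducible factor of $f$ in $\cO[y]$ which vanishes on $\cR_i$. The
next lemma is needed only for the necessity in the theorem.

\begin{lemma}\label{torres}
If $i\notin H$ then
$P_{H\cup\{i\}}|_{X_i=1}=(1-\uX^{\nu_H(F_i)})\,P_H$, where a monomial
with an infinite exponent is zero.
\end{lemma}
\textbf{Proof:} Replacing $w$ by a positive rational vector changes the
real valuation $\langle w,\nu_i\rangle$ by at most a bounded factor, and
makes it a divisorial valuation of the analytic domain $\cO[y]/(F_i)$.
By Izumi's theorem \cite{Re}, a divisorial valuation centered at the
maximal ideal of such a ring defines the adic topology. So the same is
true of $\nu_i$.

Fix $a=(a_j)_{j\in H}$ and let $J=\{g\mid\nu_j(g)>a_j\ \forall j\in H\}$.
For all large $b$ we obtain $\{\nu_i\geq b\}+J=(F_i)+J$. The set
$\{\nu_H=a\}$ is the disjoint union of the sets
$\{\nu_H=a,\ \nu_i=b'\}$, for $b'<b$, and of
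$\{\nu_H=a,\ \nu_i\geq b\}$. The last one has the same image modulo $J$
as $\{F_ih\mid\nu_H(h)=a-\nu_H(F_i)\}$. Taking the Euler characteristics
of the projectivizations gives the formula. $\Box$

\begin{theorem}\label{main}
The equality
\begin{equation}\label{formula}
P_S(\uX)=P_B(X_1^{n_1}\cdots X_r^{n_r})\,\zeta(\uX)
\end{equation}
holds if and only if no irreducible component of $S$ splits along $\nu$.
\end{theorem}
\textbf{Proof:} Suppose that no component splits. Consider on $\cO[y]$
the family of valuations $\nu_p$, with one $p$ in each orbit of
clusters. We compute its coefficients (\ref{coef}).

Let $\mathfrak l_k\subset\cO$ be the ideal formed by the coefficients of
$y^k$ in the polynomials of $J(a,I)$ of degree at most $k$. Then
$\operatorname{codim}J(a,I)=\sum_k\operatorname{codim}\mathfrak l_k$.
Let $h\in\cO$ have the value $\gamma$. Write $a-\gamma$ for
$(a_p-\gamma)$, and let $\cA_k(a-\gamma,I)$ be the part of
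$\cA_k(a-\gamma)$ where the inequalities indexed by $I$ are strict. We
have
\[
h\in\mathfrak l_k\iff\cA_k(a-\gamma,I)\neq\emptyset .
\]
In one direction we divide by $h$. In the other, Proposition
\ref{dominate} gives an element of $\cA_k(a-\gamma,I)$ with coefficients
in $\cO$, and we multiply it by $h$. Thus membership in $\mathfrak l_k$
depends only on $\gamma$, and
\[
\operatorname{codim}J(a,I)=\sum_{k,\gamma}b_\gamma\,
\bigl(1-\chi(\cA_k(a-\gamma,I))\bigr).
\]
The sum has finitely many nonzero terms. By (\ref{coef}) and inclusion
and exclusion,
\[
c(a)=\sum_{k,\gamma}b_\gamma\,\chi(M_k(a-\gamma)).
\]

For $\xi\in\cR_i$ we have $\nu_i=n_i\nu_{\{\xi\}}$ on $\cO[y]$. Since
$\nu_p\leq\nu_{\{\xi\}}$ for $\xi\in p$, fixing the values of the
$\nu_i$ leaves finitely many possibilities for $a$. By additivity, each
coefficient of $P_S$ is the sum of the corresponding $c(a)$. If
$g\in M(m)$, the symmetry of the resultant gives
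\[
\sum_{\xi\in\cR_i}\nu(g(\xi))=\sum_{g(\alpha)=0}\nu(f_i(\alpha))
=\sum_{[p]}m_p\delta_p\,\nu_p(f_i).
\]
From Lemma \ref{annuli} we deduce that
\[
P_S=\sum_\gamma b_\gamma\,(X_1^{n_1}\cdots X_r^{n_r})^\gamma\ \cdot\
\sum_m\chi(M(m))\prod_{[p]}Y_p^{m_p\delta_p}.
\]
By Lemma \ref{count} and Proposition \ref{pieces} the second factor is
$\zeta$.

Conversely suppose that (\ref{formula}) holds. Let $r_0\leq r$ be the
number of irreducible components of $S$. Put $X_2=\dots=X_r=1$ and
$X_1^a=\exp(-\tau\langle w,a\rangle)$ with $\tau>0$. The series converge,
because the codimensions of the valuation ideals grow polynomially. By
repeated use of Lemma \ref{torres} the left side of (\ref{formula})
becomes
\[
P_{\{1\}}\cdot\prod_{F\neq F_1}(1-X_1^{\nu_1(F)}),
\]
where $F$ runs through the irreducible factors of $f$. The graded ring
of $\cO$ embeds in that of $\cO[y]$ for $\nu_1$, so
$P_{\{1\}}\geq P_B(X_1^{n_1})$. Hence $\zeta\geq C\tau^{r_0-1}$ for
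small $\tau$, with $C>0$.

On the other hand, the numerator of (\ref{zeta}) has a factor for each
orbit of clusters other than $\cR$, and the denominator has one for each
orbit of nodes. The difference is $r-1$. Each factor vanishes to the
first order at $\tau=0$, since $\nu_p(f_1)>0$. So $\zeta$ vanishes to
order $r-1$. This forces $r=r_0$. $\Box$

\begin{remark}
The proof of (\ref{formula}) does not use normality, but only that the
$f_i$ have coefficients in $\cO$. For an arbitrary $S$, let $B'$ be the
germ, finite over $B$, whose algebra is generated over $\cO$ by the
coefficients of the $f_i$, and let $S'=S\times_BB'$. Then $K$, $\Gamma$
and the clusters are unchanged, so
$P_{S'}=P_{B'}(X_1^{n_1}\cdots X_r^{n_r})\,\zeta$. Thus $\zeta$ is
always a quotient of two Poincar\'e series.
\end{remark}

\section{Quasi-ordinary hypersurfaces}\label{qo}

Let $B=(\C^d,0)$ and suppose that the discriminant of $f$ is a monomial
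in $x_1,\dots,x_d$ times a unit. We take $Z=B$ and $E=\{0\}$. Then $N$
is a $d$-dimensional torus and the braid monodromy is an action of
$\Z^d$. The coefficients of $f_i$ are invariant fractional power series,
so $f_i\in\C\{x\}[y]$ and no component splits. Theorem \ref{main} gives
\begin{equation}\label{qoformula}
P_S=\zeta\cdot\prod_{j=1}^d\frac1{1-(X_1^{n_1}\cdots X_r^{n_r})^{e_j}},
\end{equation}
where $e_1,\dots,e_d$ is the canonical basis. The clusters, and hence
$P_S$, do not depend on $w$.

\subsection{The Poincar\'e series as a product over orbits}

Let $\R^d$ rotate the coordinates $x$ and keep $y_p$ constant on the
piece $P_p$. This defines $d$ commuting geometric monodromies on the
union of the pieces. Every orbit $O$ is a torus which covers $N$. We
define its {\em linking number} with $S_i$ as the class
$\mathrm{lk}_i(O)\in H^1(N,\Z)=\Z^d$ of the function
\[
x\longmapsto\prod_{(x,y)\in O}f_i(x,y).
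\]
For $d=1$ it is the usual linking number.

We add $d$ orbits which play the role of the axis of the braid. They are
the tori $O_j$ on which $x_j=0$, the other $|x_l|$ equal $\varepsilon$
and $|y|=\eta\gg\varepsilon$. We set $\mathrm{lk}_i(O_j)=n_ie_j$, as
$f_i$ winds $n_i$ times in the direction of $y$. Let $\Omega_a$ be the
space of all these orbits with $\mathrm{lk}=a$.

\begin{theorem}\label{euler}
For every reduced quasi-ordinary hypersurface we have
\[
P_S=\prod_a\,(1-\uX^a)^{-\chi(\Omega_a)}.
\]
This series is invariant under the homeomorphisms of $(\C^{d+1},0)$
which preserve each hyperplane $x_j=0$ and send the components $S_i$ to
those of another quasi-ordinary hypersurface, respecting the indices and
the orientations of the meridians.
\end{theorem}
\textbf{Proof:} An element $v\in\Z^d$ which fixes a node $p$ multiplies
$y_p$ by a root of unity. So the stabilizer acts on $P_p$ through a
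group of rotations, of some order $k$. Let $h$ be the number of holes.
At most one of them is at the center, and the others form free orbits.
An orbit of degree $l$ through $P_p$ has $\uX^{\mathrm{lk}}=Y_p^l$. The
orbits off the center have degree $k\delta_p$. They form a space whose
Euler characteristic is minus the number of free orbits of holes. If the
center is not a hole it gives one more orbit, of degree $\delta_p$. The
contribution of $p$ to the product is therefore
\begin{equation}\label{factor}
(1-Y_p^{k\delta_p})^{\lfloor h/k\rfloor}\,
(1-Y_p^{\delta_p})^{h-k\lfloor h/k\rfloor-1}.
\end{equation}
This is also its factor in (\ref{zeta}). The first assertion follows
from (\ref{qoformula}).

The integer $n_i$ is the linking number of $S_i$ with the $y$-axis, up
to sign, so it is preserved. The local fundamental group $G$ of the
complement of $x_1\cdots x_df=0$ is $\pi_1(U)$. The homomorphisms
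$G\to\Z$ induced by the $x_j$ and the $f_i$ are dual to the meridians,
so they are preserved too. We show that these data determine the factors
(\ref{factor}).

The kernel of $G\to\Z^d$ is the free group $\Pi=\pi_1(F)$. Take
$v\in n!\,\Z^d$ with all its twists nonzero. We claim that the
non-abelian centralizers in $\Pi$ of the lifts $g\in G$ of $v$ are
exactly the conjugates of the groups $\pi_1(P_p)$. This is a standard
fact of Nielsen theory, and we recall the argument. The group $G$ acts
on the tree whose vertices are the lifts of the pieces to the universal
cover of $F$. No nontrivial element of $\Pi$ fixes two edges. If $g$
fixes no vertex, its centralizer in $\Pi$ acts faithfully on a line,
hence it is cyclic. On a fixed vertex $g$ acts as an element $\sigma$ of
the stabilizer of that vertex in $\Pi$. If $\sigma\neq1$ at all the
fixed vertices, the fixed set is a vertex or an edge. Then the
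centralizer commutes with $\sigma$ and is again cyclic. If $\sigma=1$ at
some vertex, then $g$ acts on each neighbor as a nonzero power of the
boundary class. The fixed set is the star of the vertex, and the
centralizer is the stabilizer of the vertex. Every vertex arises in this
way, and the claim is proved.

We may choose the same $v$ for both hypersurfaces. It remains to read
(\ref{factor}) from the subgroup $\pi_1(P_p)$. Its rank is $h$. The
images in $\Z^d$ of its normalizer and of its centralizer in $G$ have
indices $\delta_p$ and $k\delta_p$, because a nontrivial rotation moves
some hole. Finally, $Y_p$ is given by the restriction of the $f_i$ to
this centralizer. $\Box$

For $d=1$ the orbits are the Seifert fibers of the complement of the
link. The product is then the Alexander polynomial if $r\geq2$, and the
zeta function of the monodromy if $r=1$ (see \cite[\S\S11--12]{EN}).

\subsection{Specializations}

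Let $f$ be irreducible, with characteristic exponents
$\lambda_1,\dots,\lambda_g$ and characteristic integers
$k_1,\dots,k_g$. Its semigroup $\Gamma_\pi$ is generated by
$\Z^d_{\geq0}$ and the vectors $\gamma_1=\lambda_1$,
$\gamma_{j+1}=k_j\gamma_j+\lambda_{j+1}-\lambda_j$.

\begin{corollary}
If $f$ is irreducible then
\[
\prod_a(1-X^a)^{-\chi(\Omega_a)}=\sum_{\gamma\in\Gamma_\pi}X^{n\gamma}.
\]
The substitution $X^a\mapsto\underline t^{\langle\underline v,a\rangle/n}$
turns this product into the Poincar\'e series defined in \cite{GH} for
a sequence $\underline v$ of monomial valuations, in particular for the
essential ones. If the projection is normalized, the product is a
complete invariant of the embedded topological type of $S$.
\end{corollary}
\textbf{Proof:} There is one orbit of nodes $p_j$ for each $\lambda_j$,
and its children form one orbit. We have
$\delta_{p_j}=k_1\cdots k_{j-1}$ and
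$\nu_{p_j}(f)=k_j\cdots k_g\gamma_j$. So the factor of $p_j$ is
$(1-X^{nk_j\gamma_j})/(1-X^{n\gamma_j})$. Then (\ref{qoformula}) is the
generating series of $\Gamma_\pi$ computed in \cite[\S3]{GH}, evaluated
at $X^n$. The second assertion follows from \cite[\S5.2]{GH}. By the
main theorem of \cite{GH} the series of the essential valuations
determines the normalized characteristic exponents. These determine the
product, and they classify the embedded topological types (\cite{Li},
\cite{Gau}). $\Box$

Let $\zeta_f(t)$ be the classical zeta function of the monodromy, with
the convention that it equals $1/(1-t)$ at a smooth point. By
\cite{GMN}, after reordering the $x_j$ it is the zeta function of
$f(x_1,0,\dots,0,y)$, whether $f$ is irreducible or not.

\begin{corollary}
With this order of the variables, $\zeta_f(t)$ is obtained from $P_S$ by
putting $X_i=(t,0,\dots,0)$ for all $i$.
\end{corollary}
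\textbf{Proof:} The factors which survive are $1/(1-t^n)$ and those of
the nodes $p$ with $\lambda_p\in\Q e_1$. These are the nodes of the
plane curve $f(x_1,0,\dots,0,y)=0$, which may be non-reduced. The loops
$e_2,\dots,e_d$ fix them and their children. So we get the product over
the Seifert fibers of this curve, which is its zeta function
\cite[\S11]{EN}. $\Box$

\section{Examples}

Let $d=2$ and $f=f_1f_2$, where $f_1$ has the root
$x_1^{3/2}+x_1^2x_2^{1/2}$ and $f_2=y^2-x_1^3$. This polynomial is
quasi-ordinary, with $n_1=4$ and $n_2=2$. The group $\Gamma$ is
$(\Z/2)^2$, so the monodromy of a single loop is never transitive on
$\cR_1$. The node $\cR$ has two conjugate children. Each of them
contains one root of $f_2$ and two conjugate roots of $f_1$. By
(\ref{zeta}) and (\ref{qoformula}),
\[
P_S=\frac{\bigl(1+X_1^{(6,0)}X_2^{(3,0)}\bigr)\bigl(1-X_1^{(28,4)}X_2^{(14,2)}\bigr)}
{\bigl(1-X_1^{(4,0)}X_2^{(2,0)}\bigr)\bigl(1-X_1^{(0,4)}X_2^{(0,2)}\bigr)}.
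\]
The classical zeta function is $(1+t^9)/(1-t^6)$. It does not detect the
contact between the two components.

Now let $d\geq2$ and $f=(y^2-a)^2-by$, where $a,b\in\C[x_1,\dots,x_d]$
are coprime forms of degrees $2\alpha>0$ and $\beta>3\alpha$, and $a$ is
reduced. The discriminant of $f$ is divisible by $b$, so its
singularities can be arbitrarily complicated. Let $\nu$ be the order at
the origin. The roots begin with
$\pm\sqrt a+\sqrt{\pm b\sqrt a}/(2\sqrt a)$. A loop around $a=0$ in the
exceptional divisor permutes them transitively, so $S$ does not split.
The node $\cR$ has $\nu_\cR(f)=4\alpha$. Its two children $p$ have
$\lambda_p=(\beta-\alpha)/2$ and $\nu_p(f)=\alpha+\beta$. Theorem
\ref{main} gives
\[
P_S=\frac{(1+X^{4\alpha})(1+X^{2\alpha+2\beta})}{(1-X^4)^d}.
\]

\end{document}
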